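\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm,right=32mm,bottom=27mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[The stochastic cubic wave equation without the $I$-method]{Global well-posedness of the stochastic cubic wave equation on the plane without the $I$-method}
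\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic nonlinear wave equation; Wick ordering; white noise; high-low decomposition.}
\subjclass[2020]{35L71, 60H15}

\begin{document}

\begin{abstract}
We give a short proof of Tolomeo's theorem that the renormalised cubic wave equation on $\R^2$, driven by space-time white noise, is globally well-posed in $\HH^s_\loc$ for $\frac45<s<1$. The $I$-method is replaced by a single energy inequality, obtained by cutting the stochastic terms at a frequency that follows the size of the solution. The proof covers the larger range $\frac34<s<1$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the defocusing cubic wave equation on $\R^2$, driven by a real space-time white noise $\mathrm dW$:
\begin{equation}\label{SNLW}\tag{SNLW}
\begin{cases}
u_{tt}=\Delta u-\wick{u^3}+\mathrm dW,\\
(u,u_t)|_{t=0}=(u_0,u_1)\in\HH^s_\loc:=H^s_\loc(\R^2)\times H^{s-1}_\loc(\R^2).
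\end{cases}
\end{equation}
The colons stand for the time-dependent Wick renormalisation of Gubinelli, Koch and Oh \cite{GKO}, who constructed local solutions on $\T^2$. Without a renormalisation, smooth approximations have trivial limits \cite{AHR,OOR}.

Let us recall how it is defined. Write $S(t)=\sin(t|\nabla|)/|\nabla|$, and set
\begin{equation}\label{psiN}
\begin{gathered}
\wick{\psi_N^1}=\psi_N(t)=\int_0^tS(t-t')\mathbf 1_{|\nabla|\le N}\dd W(t'),\\
\wick{\psi_N^2}=\psi_N^2-\E[\psi_N^2],\qquad
\wick{\psi_N^3}=\psi_N^3-3\,\E[\psi_N^2]\,\psi_N.
\end{gathered}
\end{equation}
As $N\to\infty$, these fields converge to distributions $\psi=\wick{\psi^1}$, $\wick{\psi^2}$ and $\wick{\psi^3}$ (see Section~\ref{sec:stoch}). For $u=\psi+v$, the symbol $\wick{u^3}$ means
\begin{equation}\label{N}
\NN(t,v)=v^3+3v^2\psi(t)+3v\,\wick{\psi^2}(t)+\wick{\psi^3}(t),
\end{equation}
where the products are extended by continuity from smooth $v$ to $v\in H^s_\loc$. As in \cite{Tol}, we call $u=\psi+v$ a \emph{solution} of \eqref{SNLW} on an interval $J\ni0$ if $v\in C(J;H^s_\loc)$ and, for all $t\in J$,
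\begin{equation}\label{mild}
v(t)=\partial_tS(t)u_0+S(t)u_1-\int_0^tS(t-t')\NN(t',v(t'))\dd t'.
\end{equation}

\begin{Theorem}\label{main}
Let $\frac34<s<1$. There is an event of probability one on which the following holds for all $(u_0,u_1)\in\HH^s_\loc$.
\begin{enumerate}[\normalfont(i)]
\item Equation \eqref{SNLW} has a solution $u=\psi+v$ on $\R$, and $(v,v_t)\in C(\R;\HH^s_\loc)$.
\item For every $T>0$, the restriction of $u$ to $[-T,T]$ is the only solution in the class $\psi+C([-T,T];H^s_\loc)$.
\item For every $T>0$, the map $(u_0,u_1)\mapsto(v,v_t)$ is continuous from $\HH^s_\loc$ to $C([-T,T];\HH^s_\loc)$.
\end{enumerate}
For fixed initial data, $v$ is a $C(\R;H^s_\loc)$-valued random variable.
\end{Theorem}

Since (ii) holds for all $T$ on one event, it holds in particular when $T$ is a stopping time.

For $\frac45<s<1$, this is the main theorem of Tolomeo \cite{Tol}. Its counterpart on $\T^2$, in the same range, is due to Gubinelli, Koch, Oh and Tolomeo \cite{GKOT}. The difficulty is that $v$ has infinite energy, and both papers overcome it by the $I$-method of \cite{CKSTT}. They smooth $v$ by a multiplier $I_N$, estimate the commutators of $I_N$ with the terms of \eqref{N}, control the energy of $I_Nv$ for a short time by a bootstrap, and restart the argument along a rapidly increasing sequence $N_1\ll N_2\ll\cdots$. To our knowledge, no other proof has been given. Forlano \cite{For} has recently combined this scheme with a low-high decomposition for the BBM equation.

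We cut the stochastic terms instead of smoothing the solution. After localising in space, let $P_n$ be a projection to frequencies $\lesssim2^n$. The part $P_n\wick{\psi^k}$ has size $n^k$ in $L^\infty$, while the contribution of $(1-P_n)\wick{\psi^k}$ to \eqref{N} is exponentially small in $n$ in $H^{s-1}$. At each time we choose
\[
n(t)\sim\log\big(2+\norm{v(t)}_{H^s}\big),
\]
so that this contribution is of order one, however large $v(t)$ is. Let $z$ be the linear wave that it generates, started from $(u_0,u_1)$. Then $z$ is bounded in $L^\infty_tH^s_x\cap L^1_tL^\infty_x$ independently of $v$. The remainder $w=v-z$ has finite energy $E$, and
\begin{equation}\label{intro}
E'(t)\le a(t)\,E(t)\log E(t),\qquad a\in L^1,
\end{equation}
which rules out blow-up. Only a forcing term is cut, so $n(t)$ is never differentiated and no commutator appears. There is no bootstrap and no iteration in time. The one tool that is not used in \cite{Tol} is a classical Strichartz estimate, whose short derivation we include.

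Several of these ideas come from earlier work. We take from \cite{Tol} the localisation in space, its removal by finite speed of propagation, and the logarithmic bound for the smoothed stochastic convolution. An inequality like \eqref{intro} is the guiding heuristic of \cite{GKOT}, where a double exponential bound is also obtained. Splitting a solution into a rough part and a part of finite energy goes back to Bourgain \cite{Bou} and Gallagher and Planchon \cite{GP}, and the energy estimate in the presence of $z\in L^1_tL^\infty_x$ is that of Burq and Tzvetkov \cite{BT}. Cutting the noise at a frequency determined by the solution is a device from parabolic equations, used by Gubinelli and Hofmanov\'a \cite{GH}. Closest to our argument is the dynamic version of Hairer and Rosati \cite{HR}, which gives a logarithmic Gronwall estimate for the stochastic Navier--Stokes equations; see also Hairer and Zhao \cite{HZ}. Our contribution is to show that this device applies to \eqref{SNLW}, in a form that needs no paracontrolled calculus.

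Section~\ref{sec:stoch} contains all the probabilistic estimates. Section~\ref{sec:local} solves the localised equation for short times, Section~\ref{sec:global} proves \eqref{intro}, and Section~\ref{sec:cutoff} removes the localisation. No result of \cite{Tol} or \cite{GKOT} is used.

\section{Stochastic convolution and Wick powers}\label{sec:stoch}

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$ and $\jap\xi=(1+|\xi|^2)^{1/2}$, and $p'$ denotes the exponent conjugate to $p$. Fix a real radial Schwartz function $\varphi$ with $\hat\varphi(\xi)=1$ for $|\xi|\le1$ and $\hat\varphi(\xi)=0$ for $|\xi|\ge2$. For integers $n\ge1$, put
\[
\varphi_n=4^n\varphi(2^n\,\cdot),\qquad P_nf=\varphi_n*f,\qquad \Delta_n=P_{n+1}-P_n.
\]
Then $P_{n+1}P_n=P_n$, and the symbol of $\Delta_n$ is supported in $\{2^n\le|\xi|\le2^{n+2}\}$.

\begin{Proposition}\label{prop:psi}
Let $\rho\in C_c^\infty(\R^2)$ be real, and let $T>0$.
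\begin{enumerate}[\normalfont(i)]
\item For $k=1,2,3$, the fields $\rho\,\wick{\psi_N^k}$ converge in $L^2(\Omega\times[-T,T];H^{-2})$ as $N\to\infty$. We denote the limit by $\Psi_k$.
\item The function
\begin{equation}\label{A}
A(t)=1+\max_{k=1,2,3}\ \sup_{n\ge1}\ n^{-k}\norm{P_n\Psi_k(t)}_{L^\infty}
\end{equation}
belongs to $L^1([-T,T])$ almost surely.
\end{enumerate}
\end{Proposition}

As $\rho$ and $T$ are arbitrary, part (i) defines $\wick{\psi^k}\in L^2_\loc(\R;H^{-2}_\loc)$, with $\Psi_k=\rho\,\wick{\psi^k}$. These are the Wick powers of \cite{Tol}, being the limits of the same sequences.

We use two classical facts; see \cite[Chapter I]{Sim}. If $X,Y$ are centred and jointly Gaussian, then $\E[\wick{X^k}\,\wick{Y^k}]=k!\,\E[XY]^k$. If $Z$ lies in the $k$-th Wiener chaos and $p\ge2$, then Nelson's estimate holds:
\begin{equation}\label{nelson}
\norm Z_{L^p(\Omega)}\le(p-1)^{k/2}\norm Z_{L^2(\Omega)}.
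\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:psi}]
Constants may depend on $T$ and $\rho$, but not on $N$, $n$ or $p$. Let $|t|\le T$ and $N\le M$. By \eqref{psiN} and Plancherel's theorem,
\[
\E[\psi_N(t,x)\psi_M(t,y)]=\int_{|\xi|\le N}e^{i\xi\cdot(x-y)}\gamma(t,\xi)\dd\xi,\qquad
\gamma(t,\xi)=\int_0^{|t|}\frac{\sin^2(t'|\xi|)}{4\pi^2|\xi|^2}\dd t'.
\]
Note that $0\le\gamma(t,\xi)\lesssim h(\xi):=\jap\xi^{-2}$. For a complex test function $\phi$, let $X_N(t,\phi)=\int\wick{\psi_N^k}(t,x)\phi(x)\dd x$. Then
\[
\E\big[X_N(t,\phi)\overline{X_M(t,\phi)}\big]
=k!\int_{|\xi_1|,\dots,|\xi_k|\le N}|\hat\phi(\xi_1+\dots+\xi_k)|^2\prod_{j=1}^k\gamma(t,\xi_j)\dd\xi_j=:V_N(t,\phi).
\]
In particular, $V_N$ increases with $N$, and $\E|X_M-X_N|^2=V_M-V_N$.

For $q\ge2$ we have $\norm h_{L^{q'}}=(\pi(q-1))^{1/q'}\le\pi q$. Let $h^{*k}$ be the $k$-fold convolution of $h$. For $p\ge4$, the inequalities of H\"older, Young and Hausdorff--Young give
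\begin{equation}\label{var}
V_N(t,\phi)\lesssim\norm{\hat\phi}_{L^p}^2\norm{h^{*k}}_{L^{(p/2)'}}
\le\norm{\hat\phi}_{L^p}^2\norm h_{L^{(kp/2)'}}^k\lesssim p^k\norm\phi_{L^{p'}}^2.
\end{equation}

(i) Take $\phi_\eta(x)=\rho(x)e^{-i\eta\cdot x}$. By \eqref{var}, $V_N(t,\phi_\eta)$ is bounded uniformly in $N$, $t$ and $\eta$. Hence
\[
\E\int_{-T}^T\norm{\rho\,\wick{\psi_M^k}-\rho\,\wick{\psi_N^k}}_{H^{-2}}^2\dd t
\sim\int_{-T}^T\!\int\jap\eta^{-4}(V_M-V_N)(t,\phi_\eta)\dd\eta\dd t
\]
tends to $0$ as $N,M\to\infty$, by dominated convergence.

(ii) Let $F=P_n(\rho\,\wick{\psi_N^k}(t))$, so that $F(x)=X_N(t,\rho\,\varphi_n(x-\cdot))$. By \eqref{nelson} and \eqref{var},
\[
\norm{F(x)}_{L^p(\Omega)}\lesssim p^k\big(|\rho|^{p'}*|\varphi_n|^{p'}\big)(x)^{1/p'}.
\]
Young's inequality then gives $\norm F_{L^p(\Omega\times\R^2)}\lesssim p^k\norm\rho_{L^p}\norm{\varphi_n}_{L^{p'}}$. Moreover, $F=\varphi_{n+1}*F$, so $\norm F_{L^\infty}\le\norm{\varphi_{n+1}}_{L^{p'}}\norm F_{L^p}$. Choose $p=4n$. Since $\norm{\varphi_j}_{L^{p'}}\lesssim4^{j/p}\lesssim1$ for $j=n,n+1$, we obtain
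\[
\E\norm F_{L^\infty}^{4n}\le(C_0n^k)^{4n},\qquad C_0=C_0(T,\rho).
\]
By (i) and Fatou's lemma along a subsequence, the same bound holds for $P_n\Psi_k(t)$, for almost every $t$. Thus $Y_n=\norm{P_n\Psi_k(t)}_{L^\infty}/(2C_0n^k)$ satisfies
\[
\E\sup_{n\ge1}Y_n\le1+\sum_{n\ge1}\E Y_n^{4n}\le1+\sum_{n\ge1}16^{-n}\le2.
\]
Therefore $\E\int_{-T}^TA(t)\dd t<\infty$.
\end{proof}

\section{Local existence for the localised equation}\label{sec:local}

The rest of the argument is deterministic. From now on,
\[
\tfrac34<s<1,\qquad\sigma=1-s,\qquad\HH^s=H^s(\R^2)\times H^{s-1}(\R^2).
\]
In this section and the next, we fix $\rho$, $T$, and a realisation of $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ for which $A\in L^1([0,T])$. Constants may depend on $s$, $T$ and $\rho$, but not on $\Psi$ or on the initial data. We shall often use the embedding $H^s\subset L^4\cap L^6$ and the bound $\norm{S(t)f}_{H^s}\lesssim\norm f_{H^{s-1}}$ for $|t|\le T$.

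For a triple $\Phi=(\Phi_1,\Phi_2,\Phi_3)$, set
\[
Q(f,\Phi)=3f^2\Phi_1+3\rho f\,\Phi_2+\rho^2\Phi_3,\qquad\NN_\rho(t,f)=f^3+Q(f,\Psi(t)).
\]
This reduces to \eqref{N} where $\rho=1$. The localised equation, for data $(u_0,u_1)\in\HH^s$, is
\begin{equation}\label{LSNLW}\tag{LSNLW}
v(t)=\partial_tS(t)u_0+S(t)u_1-\int_0^tS(t-t')\NN_\rho(t',v(t'))\dd t'.
\end{equation}

\begin{Proposition}[Local existence and continuation]\label{prop:local}
Let $(u_0,u_1)\in\HH^s$ and $M>\norm{u_0}_{H^s}$. There are $\tau\in(0,T]$ and a solution $v\in C([0,\tau];H^s)$ of \eqref{LSNLW} such that either $\tau=T$ or $\norm{v(\tau)}_{H^s}=M$.
\end{Proposition}

Each term of $Q$ is a product of two $H^s$ functions with one stochastic term, so a single product estimate suffices.

\begin{Lemma}\label{lem:product}
Suppose that $A(t)<\infty$, and let $f,g\in H^s$. Then $fg\,P_n\Psi_k(t)$ converges in $H^{s-1}$ as $n\to\infty$. The limit, denoted by $fg\,\Psi_k(t)$, satisfies
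\begin{align}
\norm{fg\,\Psi_k(t)}_{H^{s-1}}&\lesssim A(t)\norm f_{H^s}\norm g_{H^s},\label{prod}\\
\norm{fg\,(1-P_n)\Psi_k(t)}_{H^{s-1}}&\lesssim2^{-\sigma n/2}A(t)\norm f_{H^s}\norm g_{H^s}.\label{tail}
\end{align}
\end{Lemma}

For $f,g\in C_c^\infty$, the limit is the ordinary product. By \eqref{prod}, we have therefore defined its unique continuous extension to $H^s\times H^s$.

\begin{proof}
Since $s>\frac34$, we have $\jap\xi^{\sigma-s}\in L^4(\R^2)$. Using $\jap{\xi+\eta}\lesssim\jap\xi\jap\eta$ and the inequalities of Young and H\"older, we get
\begin{equation}\label{fg}
\norm{fg}_{H^\sigma}\lesssim\norm{\jap\xi^\sigma\hat f}_{L^{4/3}}\norm{\jap\xi^\sigma\hat g}_{L^{4/3}}\lesssim\norm f_{H^s}\norm g_{H^s}.
\end{equation}
Let $b=\Delta_j\Psi_k(t)$. By \eqref{A}, $\norm b_{L^\infty}\lesssim j^3A(t)$. Write $fg=F_1+F_2$, where $F_1$ collects the frequencies $|\xi|\le2^{j-1}$. The Fourier transform of $F_1b$ vanishes for $|\xi|<2^{j-1}$, and $\norm{F_2}_{L^2}\lesssim2^{-\sigma j}\norm{fg}_{H^\sigma}$. Hence
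\[
\norm{fg\,b}_{H^{-\sigma}}\lesssim2^{-\sigma j}\norm{F_1b}_{L^2}+\norm{F_2b}_{L^2}\lesssim2^{-\sigma j}j^3A(t)\norm{fg}_{H^\sigma}.
\]
Summing over $j\ge n$ and using \eqref{fg} proves the convergence and \eqref{tail}. To obtain \eqref{prod}, take $n=1$ and add the bound $\norm{fg\,P_1\Psi_k(t)}_{L^2}\le A(t)\norm{fg}_{L^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By \eqref{prod} and $H^s\subset L^6$, we have $\norm{\NN_\rho(t,0)}_{H^{s-1}}\lesssim A(t)$ and
\begin{equation}\label{lip}
\norm{\NN_\rho(t,f)-\NN_\rho(t,g)}_{H^{s-1}}\lesssim A(t)\big(1+\norm f_{H^s}+\norm g_{H^s}\big)^2\norm{f-g}_{H^s}.
\end{equation}
Let $\pi_M$ be the radial projection onto the closed ball of radius $M$ in $H^s$, which is $1$-Lipschitz. Let $\Gamma v$ be the right-hand side of \eqref{LSNLW} with $v(t')$ replaced by $\pi_Mv(t')$. Then $\Gamma$ maps $C([0,T];H^s)$ to itself, and
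\[
\norm{\Gamma v(t)-\Gamma\tilde v(t)}_{H^s}\le C_M\int_0^tA(t')\norm{v(t')-\tilde v(t')}_{H^s}\dd t'.
\]
So $\Gamma^j$ has Lipschitz constant at most $(C_M\norm A_{L^1})^j/j!$, and the iterates $\Gamma^j0$ converge to a fixed point $v$. Let $\tau$ be the first time at which $\norm{v(t)}_{H^s}=M$, or $\tau=T$ if there is no such time. On $[0,\tau]$ we have $\pi_Mv=v$, so $v$ solves \eqref{LSNLW} there.
\end{proof}

\section{Global existence for the localised equation}\label{sec:global}

The following proposition is the core of the proof.

\begin{Proposition}\label{prop:global}
Let $(u_0,u_1)\in\HH^s$ and
\[
K=1+\norm{(u_0,u_1)}_{\HH^s}+\norm A_{L^1([0,T])}.
\]
There is a constant $C=C(s,T,\rho)\ge1$ such that every solution $v\in C([0,\tau];H^s)$ of \eqref{LSNLW} with $\tau\le T$ satisfies
\begin{equation}\label{bound}
\sup_{0\le t\le\tau}\norm{v(t)}_{H^s}\le\exp\big(e^{CK}\big).
\end{equation}
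Moreover, \eqref{LSNLW} has a solution in $C([0,T];H^s)$, which depends measurably on the noise.
\end{Proposition}

We first recall the Strichartz estimate that we need.

\begin{Lemma}\label{lem:str}
Let $z(t)=\partial_tS(t)u_0+S(t)u_1-\int_0^tS(t-t')G(t')\dd t'$. Then, with all time norms taken over $[0,T]$,
\[
\norm z_{L^\infty_tH^s_x}+\norm z_{L^1_tL^\infty_x}\lesssim\norm{(u_0,u_1)}_{\HH^s}+\norm G_{L^1_tH^{s-1}_x}.
\]
\end{Lemma}

\begin{proof}
The bound in $L^\infty_tH^s_x$ is immediate. For the other one, Minkowski's inequality reduces us to $G=0$, and $P_1z$ is controlled by Sobolev embedding. For the higher frequencies, we use the dispersive estimate for the wave equation in two dimensions (see \cite[Chapter 8]{BCD}):
\[
\norm{e^{it|\nabla|}\Delta_j^2f}_{L^\infty}\lesssim2^{3j/2}|t|^{-1/2}\norm f_{L^1},\qquad t\ne0.
\]
Let $Uf=e^{\pm it|\nabla|}\Delta_jf$. As $|t|^{-1/2}$ is integrable on $[-T,T]$, Young's inequality shows that $UU^*$ maps $L^2_tL^1_x$ to $L^2_tL^\infty_x$ with norm $\lesssim2^{3j/2}$. Thus $U$ maps $L^2$ to $L^2_tL^\infty_x$ with norm $\lesssim2^{3j/4}$. It follows that
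\[
\norm{\Delta_jz}_{L^2_tL^\infty_x}\lesssim2^{(\frac34-s)j}\norm{(u_0,u_1)}_{\HH^s},
\]
which is summable in $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
\emph{Step 1: the splitting.}
For $t\in[0,\tau]$, let $n=n(t)$ be the smallest positive integer such that
\begin{equation}\label{n}
2^{\sigma n/2}\ge\big(1+\norm{v(t)}_{H^s}\big)^2.
\end{equation}
This is a bounded measurable function of $t$. Set
\[
G_\hi=Q\big(v,(1-P_n)\Psi\big),\qquad G_\lo=Q(v,P_n\Psi).
\]
By \eqref{tail} and \eqref{n} for the first term, and by \eqref{A} and H\"older's inequality for the second, we have for almost every $t$
\begin{equation}\label{G}
\norm{G_\hi}_{H^{s-1}}\lesssim A,\qquad
\norm{G_\lo}_{L^2}\lesssim A\big(n\norm v_{L^4}^2+n^2\norm v_{L^4}+n^3\big).
\end{equation}
According to \eqref{LSNLW}, $v=z+w$, where
\begin{align*}
z(t)&=\partial_tS(t)u_0+S(t)u_1-\int_0^tS(t-t')G_\hi(t')\dd t',\\
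w(t)&=-\int_0^tS(t-t')\big(v^3+G_\lo\big)(t')\dd t'.
\end{align*}
Lemma \ref{lem:str}, applied to $G_\hi$ extended by zero, gives on $[0,\tau]$
\begin{equation}\label{z}
\norm z_{L^\infty_tH^s_x}+\norm z_{L^1_tL^\infty_x}\lesssim K.
\end{equation}

\emph{Step 2: the energy of $w$.}
Since $v\in C_tH^s_x$ and $n$ is bounded, $v^3+G_\lo$ belongs to $L^1_tL^2_x$. Hence $w\in C_tH^1_x\cap C^1_tL^2_x$, it has zero initial data, and it obeys the energy identity for the linear wave equation. Also, $\int w^4$ has derivative $4\int w^3w_t$, because $w\in C_tL^6_x\cap C^1_tL^2_x$. Therefore
\[
E(t)=(2K)^4+\int_{\R^2}\Big(\frac12w_t^2+\frac12|\nabla w|^2+\frac12w^2+\frac14w^4\Big)\dd x
\]
is absolutely continuous, $E(0)=(2K)^4$, and for almost every $t$
\begin{equation}\label{dE}
E'=\int_{\R^2}w_t\,\big(w+(w^3-v^3)-G_\lo\big)\dd x.
\end{equation}

\emph{Step 3: Gronwall's argument.}
By \eqref{z}, $\norm z_{H^s}\lesssim E^{1/4}$. Since $E\ge16$ and $n$ is minimal in \eqref{n}, we deduce that
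\begin{equation}\label{vE}
\norm v_{H^s}\lesssim E^{1/2},\qquad\norm v_{L^4}+\norm w_{L^4}\lesssim E^{1/4},\qquad n\lesssim\log E\lesssim E^{1/4}.
\end{equation}
Using $v^3-w^3=z(v^2+vw+w^2)$ and \eqref{G}, we find
\[
\norm{v^3-w^3}_{L^2}\lesssim\norm z_{L^\infty}E^{1/2},\qquad\norm{G_\lo}_{L^2}\lesssim A\,E^{1/2}\log E.
\]
Recall that $A\ge1$ and $\norm{w_t}_{L^2}+\norm w_{L^2}\lesssim E^{1/2}$. The Cauchy--Schwarz inequality in \eqref{dE} now yields
\[
E'(t)\lesssim\big(A(t)+\norm{z(t)}_{L^\infty}\big)\,E(t)\log E(t).
\]
We divide by $E\log E$, integrate, and use \eqref{z} to get
\[
\log\log E(t)-\log\log\big((2K)^4\big)\lesssim K.
\]
Together with the first bound in \eqref{vE}, this proves \eqref{bound}.

\emph{Step 4: existence.}
Apply Proposition \ref{prop:local} with $M=2\exp(e^{CK})$. By \eqref{bound}, the alternative $\norm{v(\tau)}_{H^s}=M$ is impossible, so $\tau=T$. The number $M$ and the iterates $\Gamma^j0$ are measurable functions of the noise, and hence so is their limit $v$.
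\end{proof}

\section{Removal of the cutoff and global well-posedness on the plane}\label{sec:cutoff}

Let $B_r$ be the open ball of radius $r$ centred at the origin. For each $R\in\N$, fix a real $\rho_R\in C_c^\infty(\R^2)$ equal to $1$ on $B_R$, and let $A_R$ be the corresponding function \eqref{A}. We work on the event that $A_R\in L^1_\loc(\R)$ for all $R$. It has probability one by Proposition \ref{prop:psi}, and it does not depend on the initial data. The topology of $H^a_\loc$ is generated by the seminorms
\[
\norm f_{H^a(B_r)}=\inf\big\{\norm{\tilde f}_{H^a}:\tilde f=f\text{ on }B_r\big\}.
\]

Let $r\le R$. The restriction of $\NN_{\rho_R}(t,f)$ to $B_r$ depends only on the restriction of $f$ to $B_r$, by the definition of the products in Lemma \ref{lem:product}. It does not depend on $R$: this is clear for $f\in C_c^\infty$, and follows in general by continuity. These restrictions therefore patch together, and define the nonlinearity $\NN(t,f)\in H^{s-1}_\loc$ of \eqref{N} for all $f\in H^s_\loc$ and almost every $t$. Applying \eqref{lip} to $\tilde f$ and $\tilde f+\tilde h$, where $\tilde f$ and $\tilde h$ are almost optimal extensions of $f|_{B_r}$ and $(g-f)|_{B_r}$, we obtain
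\begin{multline}\label{liploc}
\norm{\NN(t,f)-\NN(t,g)}_{H^{s-1}(B_r)}\\
\lesssim_RA_R(t)\big(1+\norm f_{H^s(B_r)}+\norm g_{H^s(B_r)}\big)^2\norm{f-g}_{H^s(B_r)}.
\end{multline}
The kernels of $S(t)$ and $\partial_tS(t)$ are supported in $\{|x|\le|t|\}$. Hence, for $0\le t\le T$ and $r>t$,
\begin{equation}\label{speed}
\norm{\partial_tS(t)f+S(t)g}_{H^s(B_{r-t})}\lesssim_T\norm f_{H^s(B_r)}+\norm g_{H^{s-1}(B_r)}.
\end{equation}

Given $T>0$ and an integer $R>T$, we call $v\in C([0,T];H^s_\loc)$ an \emph{$R$-solution} if the two sides of \eqref{mild} agree on $B_{R-t}$ for every $t\in[0,T]$. By \eqref{liploc} and \eqref{speed}, this property involves only the values of $v$ in the cone $\{|x|<R-t\}$. Clearly, $v$ solves \eqref{mild} on $[0,T]$ if and only if it is an $R$-solution for every $R>T$.

\begin{Proposition}[Stability in cones]\label{prop:cone}
Let $v,\tilde v$ be $R$-solutions with data $(u_0,u_1)$ and $(\tilde u_0,\tilde u_1)$. Let $M\ge1$ bound $\norm{v(t)}_{H^s(B_{R-t})}$ and $\norm{\tilde v(t)}_{H^s(B_{R-t})}$ on $[0,T]$, and put
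\[
\delta=\norm{u_0-\tilde u_0}_{H^s(B_R)}+\norm{u_1-\tilde u_1}_{H^{s-1}(B_R)}.
\]
Then, for $0\le t\le T$ and some $C=C(s,T,R)$,
\[
\norm{v(t)-\tilde v(t)}_{H^s(B_{R-t})}\le C\delta\exp\big(CM^2\norm{A_R}_{L^1([0,T])}\big).
\]
\end{Proposition}

\begin{proof}
The left-hand side is a bounded measurable function $d(t)$. Subtract the two equations, and apply \eqref{speed} and then \eqref{liploc}, with $r=R-t'$ inside the time integral. This gives
\[
d(t)\le C\delta+CM^2\int_0^tA_R(t')\,d(t')\dd t',
\]
and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Our deterministic arguments apply equally to the stochastic terms $\wick{\psi^k}(-t)$ and the data $(u_0,-u_1)$. It is therefore enough to consider $t\ge0$. Fix $T>0$.

\emph{Uniqueness.} Two solutions of \eqref{mild} on $[0,T]$ with the same data are $R$-solutions for every $R>T$. By Proposition \ref{prop:cone}, they agree on $B_{R-T}$ for every $R$, and hence everywhere.

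\emph{Existence.} For $R>T$, let $v_R\in C([0,T];H^s)$ be the solution of \eqref{LSNLW} given by Proposition \ref{prop:global}, with cutoff $\rho_R$ and data $(\rho_Ru_0,\rho_Ru_1)$. If $R'\ge R$, then $v_{R'}$ is an $R$-solution with data $(u_0,u_1)$. So $v_{R'}(t)=v_R(t)$ on $B_{R-t}$, by Proposition \ref{prop:cone}. It follows that $v_R$ converges in $C([0,T];H^s_\loc)$ to a limit $v$, and that $v(t)=v_R(t)$ on $B_{R-t}$. This limit is an $R$-solution for every $R>T$, so it solves \eqref{mild}. It is measurable, as a limit of random variables. By uniqueness, the solutions built for $T=1,2,\dots$ extend one another and define a global solution.

\emph{Continuity.} Consider a convergent sequence of data in $\HH^s_\loc$. After multiplication by $\rho_R$, it is bounded in $\HH^s$. By \eqref{bound}, the corresponding solutions are then uniformly bounded in $H^s(B_{R-t})$ for $0\le t\le T$. Proposition \ref{prop:cone} shows that they converge to the solution with the limiting data, in $H^s(B_{R-T})$ and uniformly on $[0,T]$. As $R$ is arbitrary, they converge in $C([0,T];H^s_\loc)$.

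Finally, differentiating \eqref{mild} gives
\[
v_t(t)=\Delta S(t)u_0+\partial_tS(t)u_1-\int_0^t\partial_tS(t-t')\NN(t',v(t'))\dd t'.
\]
By \eqref{liploc}, $\NN(\cdot,v)\in L^1([0,T];H^{s-1}_\loc)$ depends continuously on $v\in C([0,T];H^s_\loc)$. Thus $v_t$ belongs to $C([0,T];H^{s-1}_\loc)$ and also depends continuously on the data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} S.~Albeverio, Z.~Haba, F.~Russo, \emph{Trivial solutions for a non-linear two-space-dimensional wave equation perturbed by space-time white noise}, Stochastics Stochastics Rep. 56 (1996), 127--160.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Bou} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), no.~5, 253--283.

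\bibitem{BT} N.~Burq, N.~Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{For} J.~Forlano, \emph{Almost sure global well-posedness for the Benjamin-Bona-Mahony equation}, arXiv:2609.36403.

\bibitem{GP} I.~Gallagher, F.~Planchon, \emph{On global solutions to a defocusing semi-linear wave equation}, Rev. Mat. Iberoamericana 19 (2003), 161--177.

\bibitem{GH} M.~Gubinelli, M.~Hofmanov\'a, \emph{Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space}, Comm. Math. Phys. 368 (2019), 1201--1266.

\bibitem{GKO} M.~Gubinelli, H.~Koch, T.~Oh, \emph{Renormalization of the two-dimensional stochastic nonlinear wave equations}, Trans. Amer. Math. Soc. 370 (2018), 7335--7359.

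\bibitem{GKOT} M.~Gubinelli, H.~Koch, T.~Oh, L.~Tolomeo, \emph{Global dynamics for the two-dimensional stochastic nonlinear wave equations}, Int. Math. Res. Not. (2022), no.~21, 16954--16999; arXiv:2005.10570.

\bibitem{HR} M.~Hairer, T.~Rosati, \emph{Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise}, Ann. PDE 10 (2024); arXiv:2301.11059.

\bibitem{HZ} M.~Hairer, W.~Zhao, \emph{Ergodicity of 2D singular stochastic Navier--Stokes equations}, arXiv:2411.03482.

\bibitem{OOR} T.~Oh, M.~Okamoto, T.~Robert, \emph{A remark on triviality for the two-dimensional stochastic nonlinear wave equation}, Stochastic Process. Appl. 130 (2020); arXiv:1905.06278.

\bibitem{Sim} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}, Princeton University Press, 1974.

\bibitem{Tol} L.~Tolomeo, \emph{Global well posedness of the two-dimensional stochastic nonlinear wave equation on an unbounded domain}, Ann. Probab. 49 (2021), 1402--1426; arXiv:1912.08667.

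\end{thebibliography}

\end{document}
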